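# The Frobenius amplitude of a $p$-ample vector bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, Arapura proved that the Frobenius amplitude of an ample vector bundle is smaller than its rank. We show that this is false in every characteristic $p>0$, where the amplitude of ample bundles of rank two is unbounded. We also find the correct bound for bundles which are $p$-ample in the sense of Hartshorne. The largest amplitude of such a bundle, of rank $r$ in dimension $n$, is exactly $n-\lceil n/r\rceil$. The upper bound comes from a vanishing theorem which is uniform over all polynomial representations of $GL_r$. It implies that the cohomology of the thickenings of a smooth subvariety with $p$-ample normal bundle stabilizes in degrees less than $n/r$. Stabilization can fail in degree $n/r$.

**Table of Contents**

0. Introduction.
1. Conventions and preliminary facts.
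2. The device for lowering the rank.
3. The cohomology of $M(E)$ vanishes above degree $n-n/r$.
4. The proof of Lemma 1.8.
5. The bound is attained for every $n$ and $r$.
6. Applications to thickenings.

References.

## Section 0. Introduction.

Fix an algebraically closed field $k$ of characteristic $p>0$. Let $X$ be a projective scheme over $k$, let $F$ be its absolute Frobenius morphism, and let $E$ be a vector bundle on $X$. The *Frobenius amplitude* $\phi(E)$ is the least integer $t\ge 0$ such that, for each coherent sheaf $\mathcal F$,
$$H^i(X,\mathcal F\otimes F^{e*}E)=0\quad\text{for all } i>t \text{ and all } e\gg0. \tag{0.1}$$

This invariant was introduced by Arapura [1], who also defined it in characteristic zero by reduction modulo large primes. His main estimate is that, in characteristic zero,
$$\phi(E)\le \operatorname{rank}E-1\quad\text{for every ample bundle } E. \tag{0.2}$$
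From (0.2) he derived the vanishing theorem of Le Potier [12], and extensions of it. Litt [13] established (0.2) in characteristic $p$ under hypotheses about lifting modulo $p^2$. As far as we know, it has remained open whether (0.2) holds in characteristic $p$ without such hypotheses.

We show that it does not, and that no function of the rank can replace its right side. Recall from [7] that $E$ is *$p$-ample* if, for each coherent $\mathcal F$, the sheaf $\mathcal F\otimes F^{e*}E$ is globally generated for all $e\gg0$. Such bundles are ample. The central result of the paper is

**Theorem 5.4.** *Let $n$ and $r$ be positive integers.*

1. *If $E$ is a $p$-ample bundle of rank $r$ on a projective scheme of dimension $n$, then $\phi(E)\le n-\lceil n/r\rceil$.*
2. *Equality holds for some $p$-ample bundle of rank $r$ on a smooth projective variety of dimension $n$.*

*In particular, if $r\ge2$, then (0.2) holds for all $p$-ample bundles of rank $r$ in dimension $n$ if and only if $n\le r+1$.*

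The proof has three steps. The first is Theorem 3.1, which concerns a globally generated bundle $E$ of rank $r$. It says that one ample twist kills the cohomology above degree $n-n/r$ of all the bundles $M(E)$, where $M$ runs over the polynomial representations of $GL_r$. For $r=1$ this is Fujita's vanishing theorem [5]. For larger $r$, we blow up the zero scheme of a general section of $E$. On the blow-up, $E$ has a quotient of rank $r-1$. The zero scheme has dimension at most $n-r$, but the fibers over it contribute only $r-1$ to the cohomological degree. So one degree is gained for every $r$ dimensions. The blow-up is described in Section 2. The fact about representations which closes the induction is Lemma 1.8, proved in Section 4. A bound of the same shape occurs in Faltings' work [4] on cohomological dimension; we do not use it.

The second step is Theorem 3.5, where we pass from globally generated bundles to $p$-ample bundles. The third step is Proposition 5.2, which gives the examples. They are Frobenius pullbacks of the universal quotient bundle on a Grassmannian, twisted by the Plücker line bundle. The smallest example which violates (0.2) has rank two and lives on the four-dimensional quadric.

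Section 6 concerns a smooth projective subvariety $X$, of dimension $n$ and codimension $r$, in a smooth variety. In characteristic zero, Hartshorne [8] proved that an ample normal bundle forces the cohomology of the formal neighborhood of $X$ to be finite dimensional in degrees less than $n$. Bhatt, Blickle, Lyubeznik, Singh, and Zhang studied the individual thickenings in [2] and [3]. For a $p$-ample normal bundle, we prove stabilization and finiteness in degrees less than $n/r$, and we show that both can fail in degree $n/r$.

One case is not settled here. Gieseker [6] showed that an ample bundle need not be $p$-ample. Theorem 5.4(2) refutes (0.2) for ample bundles, but we do not know whether the upper bound of Theorem 5.4(1) extends to all ample bundles.

## Section 1. Conventions and preliminary facts.

Representations are rational and finite dimensional. We write $W=k^r$ for the standard representation of $GL_r$. Weights of the diagonal torus are elements of $\mathbb Z^r$, and the weights of $W$ are the standard basis vectors. The empty scheme has dimension $-\infty$. We often omit the symbol for restriction to a closed subscheme.

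**Definition 1.1.** A representation $M$ of $GL_r$ is *polynomial* if all of its weights lie in $\mathbb Z_{\ge0}^r$. It has *degree* $m$ if each scalar matrix $t$ acts as $t^m$. If $E$ is a vector bundle of rank $r$, then $M(E)$ is the bundle obtained by applying $M$ to the transition matrices of $E$.

The construction $M(E)$ commutes with pullback along $k$-morphisms. If $M$ has degree $m$ and $L$ is a line bundle, then
$$M(E\otimes L)\cong M(E)\otimes L^m. \tag{1.2}$$

**Examples 1.3.**

(a) Let $q=p^e$. The representation $(g_{ij})\mapsto(g_{ij}^q)$ is polynomial of degree $q$. The associated bundle is $F^{e*}E$.

(b) The divided power $\Gamma^mW=(S^m(W^\vee))^\vee$ is polynomial of degree $m$. The associated bundle is $\Gamma^mE=(S^m(E^\vee))^\vee$.

**Observation 1.4.** *Let $E$ be a vector bundle on a projective scheme $X$.*

1. *If $E$ is a quotient of a direct sum of ample line bundles, then $E$ is $p$-ample.*
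2. *If $E$ is $p$-ample, then there are a finite surjective $k$-morphism $f\colon X'\to X$ and an ample line bundle $L$ on $X'$ such that $f^*E\otimes L^{-1}$ is globally generated.*

*Proof.* Assertion (1) holds because $F^{e*}$ is right exact and raises line bundles to the power $p^e$. For (2), choose an ample $L$, and choose $e$ so that $F^{e*}E\otimes L^{-1}$ is globally generated. Take $f=F^e$. Since $k$ is perfect, $f$ is finite, and it becomes a $k$-morphism when the $k$-structure of its source is changed by an automorphism of $k$. ∎

The next result holds in every characteristic; see [5] and [11].

**Theorem 1.5 (Fujita).** *Let $X$ be a projective scheme, $L$ an ample line bundle, and $\mathcal F$ a coherent sheaf. There is an integer $a_0\ge0$ such that $H^i(X,\mathcal F\otimes L^{a_0}\otimes N)=0$ for all $i>0$ and all nef line bundles $N$.*

**Notation 1.6.** If $E$ is a vector bundle of rank $r\ge2$ on $X$, then $\pi\colon P\to X$ is the bundle of lines in $E$, and
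$$0\to \mathcal S\to\pi^*E\to E'\to0$$
is the tautological sequence. The line bundle $\mathcal S^{-1}$ is relatively ample, $E'$ has rank $r-1$, and $\pi^*\det E=\mathcal S\otimes\det E'$.

When $X$ is a point and $E=W$, we have $P=\mathbb P^{r-1}$. For integers $t$ and $a$, and a representation $M'$ of $GL_{r-1}$, we then define the $GL_r$-module
$$I^t(a,M')=H^t\big(\mathbb P^{r-1},\ \mathcal S^a\otimes M'(E')\big).$$
It is zero unless $0\le t\le r-1$.

**Observation 1.7.** *Adopt Notation 1.6.*

1. *If $M$ is a polynomial representation of $GL_r$, then $\pi^*M(E)$ has a finite filtration by subbundles with quotients of the form $\mathcal S^a\otimes M'(E')$, where $a\ge0$ and $M'$ is a polynomial representation of $GL_{r-1}$.*
2. *If $\mathcal F$ is coherent on $X$, then*
$$R^t\pi_*\big(\pi^*\mathcal F\otimes\mathcal S^a\otimes M'(E')\big)\cong\mathcal F\otimes I^t(a,M')(E).$$

*Proof.* (1) The subbundle $\mathcal S$ reduces the structure group of $\pi^*E$ to the stabilizer of a line. Take a composition series of $M$ for this group. The unipotent radical acts trivially on each factor, so each factor is a simple module for $GL_1\times GL_{r-1}$. Its weights are weights of $M$, so it has the required form.

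(2) Over an affine open set on which $E$ is trivial, this is the Künneth formula. A change of trivialization acts on $I^t(a,M')$ through its $GL_r$-module structure. ∎

**Lemma 1.8.** *If $a\ge0$ and $M'$ is polynomial, then $I^t(a,M')$ is polynomial for every $t$.*

This is a form of a familiar fact about induced modules; see [10] for the general theory. We give a direct argument in Section 4.

## Section 2. The device for lowering the rank.

**Data 2.1.** Let $X$ be a projective scheme of dimension at most $n$, let $\mathcal F$ be a coherent sheaf, and let $E$ be a globally generated bundle of rank $r\ge2$. Adopt Notation 1.6. For $s\in H^0(X,E)$, define the following schemes.

- $Z\subseteq X$ is the zero scheme of $s$.
- $Y\subseteq P$ is the zero scheme of the image $s'$ of $s$ in $E'$.
- $D=\pi^{-1}(Z)$.

Write $\mathcal F_Z$, $\mathcal F_Y$, and $\mathcal F_D$ for the pullbacks of $\mathcal F$.

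On $Y$, the section $s$ takes its values in $\mathcal S$, and its zero scheme there is $D$. When $X$ is smooth and $Z$ has codimension $r$, the scheme $Y$ is the blow-up of $Z$ and $D$ is the exceptional divisor. The next lemma says that the usual properties of this blow-up hold for arbitrary $X$ and $\mathcal F$, provided $s$ is general.

**Lemma 2.2.** *Adopt Data 2.1. If $s$ is general, then the following statements hold.*

1. *One has $\dim Y\le n$ and $\dim Z\le n-r$.*
2. *For every integer $a$, multiplication by $s$ gives an exact sequence*
$$0\to\mathcal F_Y\otimes\mathcal S^{a-1}\to\mathcal F_Y\otimes\mathcal S^a\to\mathcal F_D\otimes\mathcal S^a\to0.$$
3. *For every vector bundle $\mathcal V$ on $X$ and every $i$,*
$$H^i(X,\mathcal F\otimes\mathcal V)\cong H^i(Y,\mathcal F_Y\otimes\pi^*\mathcal V).$$

*Proof.* View $V=H^0(X,E)$ as an affine space. The zero scheme of the universal section in $X\times V$ is a vector bundle over $X$ of rank $\dim V-r$. So its general fiber over $V$ has dimension at most $n-r$. The same argument, applied to the globally generated bundle $E'$ on $P$, gives $\dim Y\le\dim P-(r-1)\le n$. This proves (1).

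Consider the sequence in (2), with $a=0$, and the augmented Koszul complex of $s'$:
$$0\to\pi^*\mathcal F\otimes\textstyle\bigwedge^{r-1}E'^\vee\to\cdots\to\pi^*\mathcal F\otimes E'^\vee\to\pi^*\mathcal F\to\mathcal F_Y\to0. \tag{2.3}$$
We first form both complexes on $P\times V$, using the universal section. Locally on $P$, split the surjections $V\otimes\mathcal O_P\to\pi^*E\to E'$ and choose frames. The universal section then has components $u_1,\dots,u_{r-1}$ in $E'$ and $u_r$ in $\mathcal S$. These are part of a system of linear coordinates for $P\times V$ over $P$. Hence $u_1,\dots,u_r$ is a regular sequence on the pullback of $\mathcal F$, and both universal complexes are exact.

By generic flatness, all their terms are flat over a dense open subset of $V$. A bounded exact complex of flat modules stays exact after base change. Thus both complexes are exact for general $s$. Twisting by $\mathcal S^a$ gives (2).

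On a fiber of $\pi$, the bundle $\bigwedge^jE'^\vee$ is $\Omega^j_{\mathbb P^{r-1}}(j)$, which has no cohomology for $1\le j\le r-1$. By Observation 1.7(2), the corresponding terms of (2.3) have no direct images. Also $R\pi_*\pi^*\mathcal F=\mathcal F$. Therefore $R\pi_*\mathcal F_Y=\mathcal F$, and (3) follows from the projection formula. ∎

## Section 3. The cohomology of $M(E)$ vanishes above degree $n-n/r$.

The point of the next theorem is that $a_0$ does not depend on $M$.

**Theorem 3.1.** *Let $X$ be a projective scheme of dimension at most $n$. Let $L$ be an ample line bundle, $\mathcal F$ a coherent sheaf, and $E$ a globally generated bundle of rank $r\ge1$. There is an integer $a_0\ge0$ such that*
$$H^i\big(X,\ \mathcal F\otimes M(E)\otimes L^{a_0}\otimes N\big)=0$$
*for every $i>n-n/r$, every polynomial representation $M$ of $GL_r$, and every nef line bundle $N$.*

*Proof.* We use induction on $r$ and, for fixed $r$, induction on $n$. If $n<0$, then $X$ is empty. If $r=1$, then $M(E)$ is a direct sum of non-negative powers of the nef line bundle $E$, so Theorem 1.5 applies. Assume from now on that $r\ge2$ and $n\ge0$. Adopt Data 2.1 with $s$ general.

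We first choose $a_0$. Pick $d>0$ so that $\pi^*L^d\otimes\mathcal S^{-1}$ is ample on $P$. Apply the induction on the rank to $Y$, with this ample line bundle, the sheaf $\mathcal F_Y$, and the bundle $E'$. Since $n-\frac n{r-1}\le n-\frac nr$, we obtain an integer $b\ge0$ with
$$H^i\big(Y,\ \mathcal F_Y\otimes\mathcal S^{-b}\otimes M'(E')\otimes\pi^*(L^{db}\otimes N)\big)=0\quad\text{for } i>n-\tfrac nr. \tag{3.2}$$
Here $M'$ is any polynomial representation of $GL_{r-1}$, and $N$ is any nef line bundle on $X$.

Next apply the induction on the dimension to $Z$, which has dimension at most $n-r$. We obtain an integer $a_1$ with
$$H^j\big(Z,\ \mathcal F_Z\otimes M''(E)\otimes L^{a_1}\otimes N\big)=0\quad\text{for } j>n-\tfrac nr-(r-1). \tag{3.3}$$
Here $M''$ is any polynomial representation of $GL_r$, and $N$ is any nef line bundle on $X$. We have used the identity $(n-r)-\frac{n-r}r=n-\frac nr-(r-1)$.

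Choose $a_0\ge db$ so large that $L^{a_0-a_1}\otimes(\det E)^{-b}$ is nef. We show that this $a_0$ works.

Fix an integer $i>n-n/r$ and a nef line bundle $N$, and put $B=L^{a_0}\otimes N$. We claim that
$$H^i\big(Y,\ \mathcal F_Y\otimes\mathcal S^a\otimes M'(E')\otimes\pi^*B\big)=0 \tag{3.4}$$
for all $a\ge-b$ and all polynomial representations $M'$ of $GL_{r-1}$.

The case $a=-b$ follows from (3.2), because $L^{a_0-db}\otimes N$ is nef. By Lemma 2.2(2) and induction on $a$, it is enough to prove that
$$H^i\big(D,\ \mathcal F_D\otimes\mathcal S^a\otimes M'(E')\otimes\pi^*B\big)=0\quad\text{for } a>-b.$$
Since $\pi^*\det E=\mathcal S\otimes\det E'$, we have
$$\mathcal S^a\otimes M'(E')\cong\mathcal S^{a+b}\otimes(M'\otimes{\det}^b)(E')\otimes\pi^*(\det E)^{-b}.$$
Let $M''_t=I^t(a+b,\,M'\otimes\det^b)$. This representation is polynomial by Lemma 1.8. The scheme $D$ is the bundle of lines in $E|_Z$. By Observation 1.7(2), the terms of total degree $i$ in the Leray spectral sequence for $D\to Z$ are
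$$H^{i-t}\big(Z,\ \mathcal F_Z\otimes M''_t(E)\otimes(\det E)^{-b}\otimes B\big),\qquad 0\le t\le r-1.$$
The line bundle $(\det E)^{-b}\otimes B$ is the product of $L^{a_1}$ and a nef line bundle. Also $i-t>n-\frac nr-(r-1)$. So all of these terms vanish by (3.3), and (3.4) is proved.

Finally, let $M$ be a polynomial representation of $GL_r$. Lemma 2.2(3) gives
$$H^i(X,\mathcal F\otimes M(E)\otimes B)\cong H^i(Y,\mathcal F_Y\otimes\pi^*M(E)\otimes\pi^*B).$$
The right side is zero by Observation 1.7(1) and (3.4). ∎

**Theorem 3.5.** *Let $E$ be a $p$-ample bundle of rank $r$ on a projective scheme $X$ of dimension $n$, and let $\mathcal F$ be a coherent sheaf. There is an integer $m_0$ such that*
$$H^i(X,\mathcal F\otimes M(E))=0$$
*for every $i>n-n/r$ and every polynomial representation $M$ of $GL_r$ of degree at least $m_0$.*

*Proof.* Call a coherent sheaf on $X$ *good* if it satisfies the conclusion. Direct summands and extensions of good sheaves are good. The long exact sequence shows that the quotient of a good sheaf by a good subsheaf is good.

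Take $f\colon X'\to X$ and $L$ from Observation 1.4(2), and let $E_0=f^*E\otimes L^{-1}$. If $M$ has degree $m$, then $f^*M(E)\cong M(E_0)\otimes L^m$ by (1.2). Apply Theorem 3.1 on $X'$, with $N=L^{m-a_0}$. The projection formula then shows that $f_*\mathcal F'$ is good for every coherent sheaf $\mathcal F'$ on $X'$.

We finish with the dévissage which is used to descend ampleness along finite maps [9, Exercise III.4.2]. Proceed by Noetherian induction on the support. After filtering $\mathcal F$, we may assume that it is a sheaf on an integral closed subscheme $T$, and that all sheaves supported on proper closed subsets of $T$ are good.

Let $\mathcal B=f_*\mathcal O_{f^{-1}(T)}$, and let $h\ge1$ be its rank on $T$. For a sufficiently ample line bundle $A$ on $T$, there is a map $\mathcal O_T^h\to\mathcal B\otimes A$ which is an isomorphism at the generic point. It induces a map
$$\mathcal Hom_T(\mathcal B\otimes A,\mathcal F)\to\mathcal F^h$$
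which is also an isomorphism at the generic point. The source is a coherent $\mathcal B$-module, so it has the form $f_*\mathcal F'$ and is good. The kernel and cokernel are good by induction. Hence the image is good, then $\mathcal F^h$ is good, and so $\mathcal F$ is good. ∎

**Corollary 3.6.** *In the situation of Theorem 3.5, one has $\phi(E)\le n-\lceil n/r\rceil$.*

*Proof.* Apply Theorem 3.5 to the representations of Example 1.3(a). An integer exceeds $n-n/r$ if and only if it exceeds $n-\lceil n/r\rceil$. ∎

## Section 4. The proof of Lemma 1.8.

Let $\mathcal M=\mathcal S^a\otimes M'(E')$ on the space $\mathbb P^{r-1}$ of lines in $W$, where $a\ge0$ and $M'$ is polynomial. Let $w_1,\dots,w_r$ be the standard basis of $W$, and let $x_1,\dots,x_r$ be the dual basis.

Let $\mathbb G_m$ act with weight one on $w_1$ and weight zero on the other basis vectors. The weights of a $GL_r$-module are stable under permutation of coordinates. So it is enough to show that $\mathbb G_m$ acts on $H^t(\mathbb P^{r-1},\mathcal M)$ with non-negative weights.

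The fixed locus consists of the point $[w_1]$ and the hyperplane $H=\{x_1=0\}$. At a fixed point, the weights on the fibers of $\mathcal S$ and $E'$ lie in $\{0,1\}$. Hence the weights on the fiber of $\mathcal M$ are non-negative.

Let $j\colon U\to\mathbb P^{r-1}$ be the complement of $H$, and consider the equivariant exact sequence
$$0\to\mathcal M\to j_*(\mathcal M|_U)\to\mathcal C\to0. \tag{4.1}$$

Since $U$ is affine, the middle term has cohomology only in degree zero. The ring $k[U]$ is a polynomial ring in the elements $x_l/x_1$ with $l\ge2$, and each of them has weight one. By the graded form of Nakayama's lemma, $H^0(U,\mathcal M)$ is generated by homogeneous lifts of a basis of the fiber at $[w_1]$. Thus its weights are non-negative.

The sheaf $\mathcal C$ is the increasing union of the sheaves $\mathcal M(mH)/\mathcal M$. The successive quotients are $\mathcal M|_H\otimes\mathcal N_H^{m}$ with $m\ge1$, where $\mathcal N_H$ is the normal bundle of $H$. The group acts trivially on $H$ and with weight one on $\mathcal N_H$. So each quotient is a direct sum of subbundles on which $\mathbb G_m$ acts by positive characters. It follows that all weights in the cohomology of $\mathcal C$ are positive.

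The long exact sequence of (4.1) completes the proof. ∎

## Section 5. The bound is attained for every $n$ and $r$.

**Data 5.1.** Let $r\ge2$ and $c\ge1$ be integers, and let $q=p^e\ge c$. Let $V$ be a vector space of dimension $r+c$, and let $G$ be the Grassmannian of $r$-dimensional quotients of $V$. Thus $\dim G=rc$. Let $Q$ be the universal quotient bundle, let $\mathcal O_G(1)=\det Q$, and define
$$E=F^{e*}Q\otimes\mathcal O_G(1).$$

Write $V=V'\oplus V''$, with $\dim V'=r-1$ and $\dim V''=c+1$. Let $\Lambda\cong\mathbb P^c$ be the subvariety of $G$ consisting of the direct sums of $V'$ with a one-dimensional quotient of $V''$. Then $Q|_\Lambda\cong\mathcal O^{r-1}\oplus\mathcal O(1)$.

The bundle $E$ is a quotient of $\mathcal O_G(1)^{r+c}$. It is therefore $p$-ample, by Observation 1.4(1).

**Proposition 5.2.** *Adopt Data 5.1. For every integer $s\ge0$,*

1. *$H^c(G,F^{s*}E^\vee)\ne0$,*
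2. *$H^{rc-c}(G,\omega_G\otimes F^{s*}E)\ne0$, and*
3. *$H^c(G,S^{p^s}(E^\vee))\ne0$.*

*Proof.* We first show that the restriction map $H^c(G,E^\vee)\to H^c(\Lambda,E^\vee)$ is surjective.

Let $\mathbb P(Q)=\operatorname{Proj}\operatorname{Sym}Q$. It maps to $\mathbb P(V)=\mathbb P^{r+c-1}$, and its tautological line bundle $\xi$ is the pullback of $\mathcal O(1)$. By [9, Exercise III.8.4], the only non-zero direct image of $\xi^{-q-r}$ on $G$ occurs in degree $r-1$, and it is
$$\mathcal K=(S^qQ)^\vee\otimes\mathcal O_G(-1).$$
This identification commutes with restriction to $\Lambda$. Hence the map $H^c(G,\mathcal K)\to H^c(\Lambda,\mathcal K)$ is the second arrow in
$$H^{r+c-1}\big(\mathbb P(V),\mathcal O(-q-r)\big)\to H^{r+c-1}\big(\mathbb P(Q),\xi^{-q-r}\big)\to H^{r+c-1}\big(\mathbb P(Q|_\Lambda),\xi^{-q-r}\big).$$
The morphism $\mathbb P(Q|_\Lambda)\to\mathbb P(V)$ is the blow-up of the linear subspace $\mathbb P(V')$. So the composite of the two arrows is an isomorphism, and the second arrow is surjective.

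The $q$-th power map makes $F^{e*}Q$ a subbundle of $S^qQ$. Dualizing gives a surjection $\mathcal K\to E^\vee$. Since $\dim\Lambda=c$, the induced map $H^c(\Lambda,\mathcal K)\to H^c(\Lambda,E^\vee)$ is surjective. Thus $H^c(G,\mathcal K)\to H^c(\Lambda,E^\vee)$ is surjective. This map factors through $H^c(G,E^\vee)$, which proves the first claim.

Now
$$E^\vee|_\Lambda\cong\mathcal O(-1)^{r-1}\oplus\mathcal O(-q-1),$$
and $H^c(\mathbb P^c,\mathcal O(-q-1))\ne0$ because $q\ge c$. Choose $\eta\in H^c(G,E^\vee)$ whose restriction to $\Lambda$ is a non-zero element of this group.

The module $\bigoplus_tH^c(\mathbb P^c,\mathcal O(t))$ has a basis of Laurent monomials with negative exponents. Frobenius carries distinct basis elements to distinct basis elements, so it acts injectively. Therefore $F^{s*}\eta\in H^c(G,F^{s*}E^\vee)$ has non-zero restriction to $\Lambda$. This proves (1), and (2) follows by Serre duality.

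The bundle $E^\vee|_\Lambda$ is a sum of line bundles. Hence the inclusion $F^{s*}E^\vee\to S^{p^s}(E^\vee)$ splits over $\Lambda$. So the image of $F^{s*}\eta$ in $H^c(G,S^{p^s}(E^\vee))$ still has non-zero restriction to $\Lambda$. This proves (3). ∎

Proposition 5.2 handles the dimensions which are divisible by $r$. We reach the others by taking hyperplane sections, using a standard argument (compare [1]). Let $X$ be a closed subvariety of a projective space and let $E$ be a vector bundle on $X$. Say that $(X,E)$ has *property $P_i$* if there are integers $j\ge i$ and $a$ such that $H^j(X,(F^{s*}E)(a))\ne0$ for infinitely many $s$. Property $P_i$ implies that $\phi(E)\ge i$.

**Lemma 5.3.** *If $i\ge2$, if $(X,E)$ has property $P_i$, and if $H$ is a hyperplane section of $X$, then $(H,E|_H)$ has property $P_{i-1}$.*

*Proof.* Let $j$ and $a$ be as in property $P_i$. Put $d=\dim H$ and $E_s=F^{s*}E$. Suppose the conclusion fails. Then, for all large $s$,
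$$H^l(H,E_s(t))=0\quad\text{for } l\ge i-1 \text{ and } a<t\le a+d+1.$$
Take $d+1$ linear forms with no common zero on $H$. Their Koszul complex gives a finite left resolution of $\mathcal O_H(t)$ by sums of $\mathcal O_H(t-1),\dots,\mathcal O_H(t-d-1)$. By induction on $t$, the displayed vanishing holds for all $t>a$.

It follows that $H^j(X,E_s(t-1))\to H^j(X,E_s(t))$ is injective for all $t>a$. The target is zero for $t\gg0$. Hence $H^j(X,E_s(a))=0$ for all large $s$, which is a contradiction. ∎

**Theorem 5.4.** *Let $n$ and $r$ be positive integers.*

1. *If $E$ is a $p$-ample bundle of rank $r$ on a projective scheme of dimension $n$, then $\phi(E)\le n-\lceil n/r\rceil$.*
2. *Equality holds for some $p$-ample bundle of rank $r$ on a smooth projective variety of dimension $n$.*

*In particular, if $r\ge2$, then (0.2) holds for all $p$-ample bundles of rank $r$ in dimension $n$ if and only if $n\le r+1$.*

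*Proof.* Assertion (1) is Corollary 3.6.

For (2), let $c=\lceil n/r\rceil$. If $n=c$, take $\mathcal O(1)^r$ on $\mathbb P^n$. Otherwise $r\ge2$ and $n-c\ge1$, and we adopt Data 5.1. Since $\omega_G=\mathcal O_G(-r-c)$, Proposition 5.2(2) shows that $(G,E)$ has property $P_{rc-c}$.

Let $X$ be the intersection of $G$ with $rc-n$ general hyperplanes in the Plücker embedding. By Bertini's theorem, $X$ is a smooth variety of dimension $n$. The bundle $E|_X$ is $p$-ample. Repeated use of Lemma 5.3 shows that $(X,E|_X)$ has property $P_{n-c}$. So $\phi(E|_X)\ge n-c$, and equality follows from (1).

For the last assertion, let $r\ge2$. The inequality $n-\lceil n/r\rceil\ge r$ is equivalent to $n\ge r+1+\frac1{r-1}$, that is, to $n\ge r+2$. ∎

**Example 5.5.** Take $r=2$ in Data 5.1. Then $E$ is an ample, globally generated bundle of rank two on a Grassmannian of dimension $2c$, and $\phi(E)=c$. So the amplitude is unbounded in rank two, in each characteristic.

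For $c=2$ we may take $q=p$. Then $G$ is the four-dimensional quadric, $E=F^*Q\otimes\mathcal O_G(1)$, and $H^2(G,\omega_G\otimes F^{s*}E)\ne0$ for all $s\ge0$. Le Potier's theorem would make these groups zero for an ample bundle of rank two in characteristic zero.

## Section 6. Applications to thickenings.

Let $X$ be a smooth projective subvariety, of dimension $n$ and codimension $r\ge1$, in a smooth variety $T$. Let $\mathcal I$ be its ideal sheaf and $\mathcal N$ its normal bundle. Write $X_t$ for the subscheme defined by $\mathcal I^t$, and $\widehat T$ for the formal completion of $T$ along $X$. Recall that $\mathcal I^m/\mathcal I^{m+1}\cong S^m(\mathcal N^\vee)$.

**Corollary 6.1.** *Assume that $\mathcal N$ is $p$-ample. Let $\mathcal V$ be a vector bundle on $T$, and let $j<n/r$. Then*
$$H^j(X_{t+1},\mathcal V)\to H^j(X_t,\mathcal V)$$
*is an isomorphism for all $t\gg0$, and $H^j(\widehat T,\mathcal V)$ is finite dimensional.*

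*Proof.* By Serre duality, $H^j(X,S^t(\mathcal N^\vee)\otimes\mathcal V)$ is dual to
$$H^{n-j}(X,\ \omega_X\otimes\mathcal V^\vee\otimes\Gamma^t\mathcal N).$$
This group vanishes for $t\gg0$, by Theorem 3.5 and Example 1.3(b). So the restriction maps in the statement are eventually injective. The spaces are finite dimensional, so the maps are eventually bijective.

Inverse systems of finite dimensional spaces satisfy the Mittag-Leffler condition. Hence $H^j(\widehat T,\mathcal V)=\varprojlim H^j(X_t,\mathcal V)$, which is finite dimensional. ∎

**Example 6.2.** The condition $j<n/r$ cannot be relaxed to $j\le n/r$. Adopt Data 5.1, let $T$ be the total space of $E$, and let $X=G$ be the zero section. Then $\mathcal N=E$ is $p$-ample, $n/r=c$, and
$$H^c(\widehat T,\mathcal O)=\prod_{m\ge0}H^c(G,S^m(E^\vee)).$$
This space is infinite dimensional by Proposition 5.2(3). Since $c<n$, the degree lies in the range where Hartshorne's theorem gives finiteness in characteristic zero.

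Our last application is to $T=\mathbb P^{n+r}$. It is proved in [3] that there is a constant $b$ such that $H^j(X_t,\mathcal O(l))=0$ for $j<n$ and $l<-bt$. In degrees less than $n/r$, the bound on $l$ can be made independent of $t$.

**Corollary 6.3.** *Let $X\subseteq\mathbb P^{n+r}$ be a smooth closed subvariety of dimension $n$. There is an integer $a_0$ such that*
$$H^j(X_t,\mathcal O(l))=0\quad\text{for all } t\ge1,\ \ l\le-a_0,\ \text{ and } j<n/r.$$

*Proof.* The bundle $E_0=\mathcal N(-1)$ is globally generated, by the Euler sequence. Take $a_0$ from Theorem 3.1, applied to $E_0$, $L=\mathcal O_X(1)$, and $\mathcal F=\omega_X$.

The sheaf $\mathcal O_{X_t}(l)$ has a filtration with quotients $S^m(\mathcal N^\vee)(l)$, for $0\le m<t$. By Serre duality and (1.2), the group $H^j(X,S^m(\mathcal N^\vee)(l))$ is dual to
$$H^{n-j}\big(X,\ \omega_X\otimes\Gamma^mE_0\otimes\mathcal O_X(m-l)\big).$$
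This group is zero, because $m-l\ge a_0$ and $n-j>n-n/r$. ∎
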